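\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{cnj}[prp]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}
\newtheorem{exm}[prp]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Db}{{\mathbf D}^{b}}
\newcommand{\Psm}{{\mathbf{Psm}}}
\newcommand{\Perf}{{\mathrm{Perf}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\IC}{{\mathrm{IC}}}
\newcommand{\RG}{R\varGamma}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}

\title{Smith theory for perverse sheaves and counterexamples to a conjecture of Treumann}
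\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ we give an intersection complex which violates Treumann's conjecture that the Smith operator takes perverse sheaves to sums of shifted perverse sheaves. On affine Grassmannians, we show that the conjecture fails whenever the associated inclusion of Langlands dual groups is special to positive characteristic.
\end{abstract}

\section{Introduction}

This paper concerns the localization of perverse sheaves to the fixed point set of an automorphism of prime order $p$. Let $K$ be an algebraically closed field of characteristic $p$ and $X$ a complex algebraic variety with an action of the group $\varpi=\Z/p$. By the classical theory of Smith, in the form given to it by Borel \cite{Borel} and Quillen \cite{Quillen}, the restriction map of equivariant cohomology groups
\begin{equation}
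H^n_{\varpi}(X;K)\longrightarrow H^n_{\varpi}(X^{\varpi};K)
\end{equation}
is bijective for large $n$. Treumann \cite{T} extended this theory to constructible sheaves. He introduced a category $\Perf(X^{\varpi};\cT)$ of sheaves with Tate coefficients and two functors
\begin{equation}
\Db_{\varpi}(X)\xrightarrow{\ \Psm\ }\Perf(X^{\varpi};\cT)\xleftarrow{\ \otimes\cT\ }\Db_c(X^{\varpi}),
\end{equation}
called the Smith operator and the extension of coefficients (see Section \ref{sec:2}). The Smith operator commutes with the usual sheaf operations. Its applications to modular representation theory include the works of Leslie--Lonergan \cite{L-L}, Williamson \cite{W} and Riche--Williamson \cite{R-W}.

The shift $[2]$ is isomorphic to the identity on $\Perf(X^{\varpi};\cT)$, so this category has no perverse $t$-structure. As a substitute for the $t$-exactness of $\Psm$, Treumann proposed the following statement in 2011.

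\begin{cnj}[{\cite[Conjecture 4.18]{T}}]\label{cnj:1-1}
For any $\varpi$-equivariant perverse sheaf $P$ of $K$-vector spaces on $X$, there are perverse sheaves $P_1,\dots,P_m$ of $K$-vector spaces on $X^{\varpi}$ and integers $a_1,\dots,a_m$ such that
\begin{equation}\label{eq:split}
\Psm(P)\simeq (P_1[a_1]\oplus\cdots\oplus P_m[a_m])\otimes\cT.
\end{equation}
\end{cnj}

We say that $P$ is \emph{split} if \eqref{eq:split} holds. In \cite{T} the conjecture is verified for some classes of sheaves, such as the nearby cycles of a family with smooth general fiber. It is also supported there by the analogy with Braden's hyperbolic localization \cite{Braden}. The principal case is that of intersection complexes, which have only one equivariant structure (compare Remark \ref{rem:6-2}). In Section \ref{sec:3} we disprove the conjecture in this case (see Theorem \ref{thm:3-1}). Let $\zeta$ be a generator of the group $\mu_p\subset\C^{\times}$ of $p$-th roots of unity.

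\begin{thm}\label{thm:1-2}
Let $p$ be any prime and let a generator of $\varpi$ act on $X=\C^4/\mu_p$ by ${\rm diag}(1,1,\zeta,\zeta)$. Then the intersection complex $\IC_X$ is not split.
\end{thm}

The conjecture was made with a specific application in view. Let $G$ be a simply connected simple complex algebraic group, $s$ an inner automorphism of order $p$ and $H=G^s$. The fixed point set of $s$ in the affine Grassmannian $\Gr_G$ is $\Gr_H$. For semisimple centralizers $H$ of elements of order $p$, Treumann proved case by case that there is an inclusion of dual groups $H^{\vee}\subset G^{\vee}$ in characteristic $p$, compatible with $\Psm$ on Grothendieck groups (\cite[Theorem 1.4]{T}). The remarkable examples are those, like
\begin{equation}
SO_{2a+1}\times SO_{2b+1}\subset SO_{2a+2b+1}\qquad (p=2),
\end{equation}
which do not exist in characteristic zero. They occur when the coroots of $H$ do not form a closed subsystem of the coroots of $G$, and we then call $s$ \emph{exotic}. In \cite[Section 1.2]{T} it is proposed to explain these inclusions by lifting $\Psm$ through $\otimes\cT$ to a functor $\cP(G)\to\cP(H)$ between the Satake categories of Mirkovi\'c--Vilonen \cite{M-V}. Homomorphisms of dual groups of this kind have since been constructed by Treumann--Venkatesh \cite{T-V} and, uniformly for all primes, by Feng \cite{Feng}, who combines Smith theory with the Tate construction.

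In Sections \ref{sec:4} and \ref{sec:5} we show that the proposed lift exists in none of the exotic cases (see Proposition \ref{prp:4-1} and Theorems \ref{thm:4-4} and \ref{thm:5-2}).

\begin{thm}\label{thm:1-3}
Let $G$, $s$ and $H$ be as above.
\begin{enumerate}
\item[{\rm (i)}] If $s$ is exotic, then some simple object of $\cP(G)$ is not split. In particular, no functor $\cP(G)\to\cP(H)$ becomes isomorphic to $\Psm$ after extension of coefficients, even if shifts are allowed.
\item[{\rm (ii)}] If $H$ is a Levi subgroup of $G$, then every object of $\cP(G)$ is split.
\end{enumerate}
\end{thm}

The new assertion is (i). Part (ii) follows from the known relation between Smith theory and hyperbolic localization (see \cite{T}, \cite{W}). Together they decide the conjecture for $\cP(G)$ in types $A$, $B$ and $C$. We do not decide it for $\cP(G)$ when $H$ is not a Levi subgroup and $s$ is not exotic, as happens for $A_4\times A_4\subset E_8$.

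Lastly, in Section \ref{sec:6} we show that Conjecture \ref{cnj:1-1} becomes true, with a single summand, once $\varpi$ is allowed to act on the $P_i$.

\section{Preliminaries on the Smith operator}\label{sec:2}

All varieties are complex and carry the classical topology. Sheaves and cohomology groups have coefficients in $K$. We write $\Db_c(X)$ for the bounded algebraically constructible derived category and $\Db_{\varpi}(X)$ for its $\varpi$-equivariant version. If $\varpi$ acts trivially on $Y$, an object of $\Db_{\varpi}(Y)$ is a constructible complex of sheaves of $K[\varpi]$-modules. We call it \emph{perfect} if each of its stalks is quasi-isomorphic to a bounded complex of finitely generated free $K[\varpi]$-modules.

\begin{dfn}[\cite{T}]
The category $\Perf(Y;\cT)$ is the Verdier quotient of $\Db_{\varpi}(Y)$ by the perfect objects. For $F\in\Db_c(Y)$, the object $F\otimes\cT$ is the image in this quotient of $F$ with the trivial action. For $P\in\Db_{\varpi}(X)$ and $Y=X^{\varpi}$, the object $\Psm(P)$ is the image of $P|_Y$.
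\end{dfn}

One can also form the quotient with subanalytically constructible complexes. The proofs of Theorems \ref{thm:1-2} and \ref{thm:1-3} apply without change to this variant.

Recall that $H^n(\varpi;K)$ is one-dimensional for every $n\geq0$. The first Chern class $u\in H^2(\varpi;K)$ of a nontrivial character is not nilpotent. For $E\in\Db_{\varpi}(Y)$, let $E^{h\varpi}$ be the complex of derived invariants. It is a bounded below complex of sheaves on $Y$ whose cohomology is the equivariant cohomology of $E$. The next lemma contains all that we shall use about an isomorphism in $\Perf(Y;\cT)$.

\begin{lem}\label{lem:2-2}
Let $Y=X^{\varpi}$, $P\in\Db_{\varpi}(X)$ and $F\in\Db_c(Y)$, and suppose that $\Psm(P)\simeq F\otimes\cT$. Let $Z\subset Y$ be a locally closed subvariety.
\begin{enumerate}
\item[{\rm (i)}] For large $n$ there are isomorphisms
\begin{equation}\label{eq:kunneth}
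H^n_{\varpi}(Z;P)\simeq\bigoplus_{j}H^{n-j}(\varpi;K)\otimes H^j(Z;F).
\end{equation}
They commute with restriction to subvarieties of $Z$ and with multiplication by $H^*(\varpi;K)\otimes H^*(Z;K)$. There are also isomorphisms \eqref{eq:kunneth} for cohomology with compact supports.
\item[{\rm (ii)}] If the cohomology sheaves of $P$ are locally constant on $Z$, then so are those of $F$.
\item[{\rm (iii)}] If $P|_Z$ is a shift of $K_Z$, then $\bigoplus_j\cH^j(F)|_Z\simeq K_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The given isomorphism is represented by two morphisms
\begin{equation}\label{eq:roof}
P|_Y\longleftarrow E\longrightarrow F
\end{equation}
in $\Db_{\varpi}(Y)$ whose cones are perfect. The algebra $K[\varpi]$ is local and self-injective. Hence a perfect complex of $K[\varpi]$-modules with cohomology in degrees $[a,b]$ can be represented by free modules in degrees $[a,b]$, and its derived invariants lie in the same degrees. It follows that the cones of \eqref{eq:roof} remain bounded after applying $(\,\cdot\,)^{h\varpi}$.

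The differentials in the periodic resolution of $K$ act by zero on a trivial module. Therefore
\begin{equation}
F^{h\varpi}\simeq\bigoplus_{k\geq0}H^k(\varpi;K)\otimes F[-k].
\end{equation}
Since $Z$ has finite cohomological dimension, we obtain \eqref{eq:kunneth}, with or without compact supports. The compatibilities in (i) hold because \eqref{eq:roof} consists of equivariant morphisms.

On cohomology sheaves we obtain, for large $n$,
\begin{equation}
\cH^n\big((P|_Y)^{h\varpi}\big)\simeq\bigoplus_j\cH^j(F).
\end{equation}
Under the assumption of (ii) the left hand side is locally constant on $Z$, and so is each of its direct summands. Under the assumption of (iii) the action of $\varpi$ on $P|_Z$ is trivial, because $K^{\times}$ has no element of order $p$. The left hand side then restricts to $K_Z$.
\end{proof}

We also use the localization theorem of Borel and Quillen. For a $\varpi$-stable subvariety $Z\subset X$ and $P\in\Db_{\varpi}(X)$, it states that
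\begin{equation}\label{eq:loc}
H^n_{c,\varpi}(Z;P)\simto H^n_{c,\varpi}(Z^{\varpi};P)\qquad(n\gg0).
\end{equation}
Indeed, $\varpi$ acts freely on $Z\setminus Z^{\varpi}$. The equivariant cohomology of this set is thus the cohomology of a bounded complex on its quotient, and vanishes in large degrees.

Note finally that a simple perverse sheaf has at most one $\varpi$-equivariant structure, since two such structures differ by a character $\varpi\to K^{\times}$.

\section{A counterexample for every prime}\label{sec:3}

In this section $X=\C^4/\mu_p$, where $\mu_p$ acts by scalars, and a generator of $\varpi$ acts by ${\rm diag}(1,1,\zeta,\zeta)$. The class of a nonzero vector is fixed exactly when the vector is an eigenvector of this matrix. So the fixed point set is the union $Y=Y_1\cup Y_2$ of the two surfaces
\begin{equation}
Y_1=(\C^2\oplus0)/\mu_p,\qquad Y_2=(0\oplus\C^2)/\mu_p,
\end{equation}
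which meet only at the vertex $0$. Let $j\colon X^{\circ}=X\setminus\{0\}\hookrightarrow X$ be the inclusion. Deligne's formula gives
\begin{equation}\label{eq:deligne}
\IC_X=(\tau_{\leq3}Rj_*K_{X^{\circ}})[4].
\end{equation}
For such computations on cones with modular coefficients, see Juteau--Mautner--Williamson \cite{J-M-W}.

\begin{thm}\label{thm:3-1}
The perverse sheaf $\IC_X$ is not split.
\end{thm}

\begin{proof}
Set $U=Y_1\setminus\{0\}$. This is a connected smooth surface, and it is open in $Y$. We claim that the restriction map
\begin{equation}\label{eq:res}
H^*(Y_1;\IC_X)\longrightarrow H^*(U;\IC_X)
\end{equation}
is bijective.

If a complex on a cone has locally constant cohomology sheaves away from the vertex, then its global cohomology is its stalk at the vertex. By \eqref{eq:deligne}, both $H^{k-4}(X;\IC_X)$ and $H^{k-4}(Y_1;\IC_X)$ are therefore identified with $H^k(X^{\circ};K)$ for $k\leq3$, and they vanish for $k>3$. Under this identification \eqref{eq:res} is induced by the inclusion $U\subset X^{\circ}$. Up to homotopy, this is the inclusion of lens spaces
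\begin{equation}
S^3/\mu_p\subset S^7/\mu_p .
\end{equation}
The larger space has a cell decomposition with one cell in each dimension $0,\dots,7$, whose $3$-skeleton is the smaller space and whose boundary maps vanish modulo $p$. The claim follows, and we also see that $H^3(U;K)=K$.

By the claim, restriction from $Y_1$ to $U$ is bijective on the equivariant cohomology of $\IC_X$ as well. Suppose now that $\Psm(\IC_X)\simeq F\otimes\cT$, where $F=\bigoplus_iP_i[a_i]$ and the $P_i$ are perverse on $Y$. By Lemma \ref{lem:2-2} (i), the maps
\begin{equation}\label{eq:resi}
H^k(Y_1;P_i)\longrightarrow H^k(U;P_i)
\end{equation}
are bijective for all $i$ and $k$.

The sheaf $K_U$ is indecomposable. Hence Lemma \ref{lem:2-2} (iii) shows that exactly one of the $P_i$, say $P_1$, is nonzero on $U$, and that $P_1|_U$ is a shift of $K_U$. Since $P_1|_U$ is perverse, it is $K_U[2]$. A perverse sheaf has no cohomology sheaves in positive degrees. Consequently
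\begin{equation}
H^1(Y_1;P_1)=\cH^1(P_1)_0=0,\qquad H^1(U;P_1)=H^3(U;K)=K.
\end{equation}
This contradicts the bijectivity of \eqref{eq:resi}.
\end{proof}

The same conclusion holds wherever this singularity occurs as a transversal slice.

\begin{cor}\label{cor:3-2}
Let $X'$ be an irreducible $\varpi$-variety. Suppose that it has a $\varpi$-stable open subset which is equivariantly isomorphic to $A\times X$, where $A$ is a complex representation of $\varpi$. Then $\IC_{X'}$ is not split.
\end{cor}

\begin{proof}
Restriction to a subvariety preserves perfect objects, so we may restrict isomorphisms of the form \eqref{eq:split}. If $\IC_{X'}$ were split, we would obtain such an isomorphism for $K_A[\dim A]\boxtimes\IC_X$, with $P_i$ perverse on $A^{\varpi}\times Y$.

For a general point $a\in A^{\varpi}$, the fiber $\{a\}\times Y$ is transversal to a Whitney stratification adapted to all the $P_i$. The complexes $P_i|_{\{a\}\times Y}[-\dim A^{\varpi}]$ are then perverse. Restriction to this fiber shows that $\IC_X$ is split, contrary to Theorem \ref{thm:3-1}.
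\end{proof}

\section{The Smith operator on affine Grassmannians}\label{sec:4}

Let $G$ be a simply connected simple group and $T\subset B$ a maximal torus and a Borel subgroup. Let $N$ be the unipotent radical of $B$, $\Phi$ the root system and $2\rho$ the sum of the positive roots. Fix an element $s\in T/Z(G)$ of order $p$ and set $\varpi=\langle s\rangle$. Its centralizer $H\subset G$ is connected and reductive, with root system
\begin{equation}
\Phi_H=\{\alpha\in\Phi\mid\alpha(s)=1\}.
\end{equation}

A cocharacter $\mu$ of $T$ defines a point $t^{\mu}$ of $\Gr_G=G(\C((t)))/G(\C[[t]])$, and these are the $T$-fixed points. For dominant $\lambda$, let $X_{\lambda}$ be the closure of the $G(\C[[t]])$-orbit of $t^{\lambda}$ and $\IC_{\lambda}$ its intersection complex. The Satake category $\cP(G)$ consists of the perverse sheaves supported on some $X_{\lambda}$ and constructible with respect to these orbits. Its objects are equivariant for the adjoint group in a unique way (\cite[Proposition 2.1]{M-V}), and we give them the induced $\varpi$-structure.

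The sets $S_{\mu}=N(\C((t)))t^{\mu}$ form a partition of $\Gr_G$. By \cite[Theorems 3.5 and 3.6]{M-V}, for $P\in\cP(G)$ we have
\begin{gather}
H^k_c(S_{\mu};P)=0\qquad\text{for }k\neq\langle2\rho,\mu\rangle,\label{eq:mv1}\\
H^k(\Gr_G;P)\simeq\bigoplus_{\mu}H^k_c(S_{\mu};P).\label{eq:mv2}
\end{gather}
The main theorem of \cite{M-V} identifies $\cP(G)$ with the category of representations of $G^{\vee}$ over $K$. It takes $\IC_{\lambda}$ to the simple module of highest weight $\lambda$, and \eqref{eq:mv2} to the weight decomposition. The same facts hold for $H$, for which we write $S^H_{\mu}$ and $2\rho_H$. Writing $S_{\mu}$ as a product of root subgroups, we see that
\begin{equation}
(S_{\mu})^{\varpi}=S^H_{\mu},\qquad(\Gr_G)^{\varpi}=\Gr_H.
\end{equation}

We first treat the case where the conjecture is true.

\begin{prp}\label{prp:4-1}
If $H$ is a Levi subgroup of $G$, then every $P\in\cP(G)$ is split.
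\end{prp}

\begin{proof}
Let $N'$ be the unipotent radical of a parabolic subgroup with Levi factor $H$. For a connected component $C$ of $\Gr_H$, set $S_C=N'(\C((t)))C$ and let $r\colon S_C\to C$ be the natural retraction. The constant term
\begin{equation}
P_C=Rr_!(P|_{S_C})
\end{equation}
is a shift of a perverse sheaf (see \cite[Section 15]{B-R}). It is equivariant for the torus $Z(H)/Z(G)$, which contains $\varpi$ and acts trivially on $C$. A perverse sheaf has at most one equivariant structure for a connected group. So the $\varpi$-structure of $P_C$ is the trivial one.

Consider the restriction morphism $P_C\to P|_C$. The stalk of its cone at $y\in C$ is a shift of $\RG_c(r^{-1}(y)\setminus\{y\};P)$, and $\varpi$ acts freely on $r^{-1}(y)\setminus\{y\}$. Decompose the support of $P$ in this set into finitely many open cells which are permuted freely by $\varpi$ and along which $P$ is constant. Each orbit of cells contributes an induced complex of $K[\varpi]$-modules. Hence the cone is perfect, and $\Psm(P)|_C\simeq P_C\otimes\cT$.
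\end{proof}

\begin{dfn}
We call $s$ \emph{exotic} if there are $\alpha,\beta\in\Phi_H$ and $\gamma\in\Phi\setminus\Phi_H$ such that $\alpha^{\vee}+\beta^{\vee}=\gamma^{\vee}$.
\end{dfn}

Equivalently, the complex dual group of $G$ has no reductive subgroup containing $T^{\vee}$ with root system $\Phi_H^{\vee}$. This condition is always detected in rank two.

\begin{lem}\label{lem:4-3}
If $s$ is exotic, then one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] We have $p=2$. After conjugating $s$ by the Weyl group, there are two simple roots spanning a subsystem $\Psi$ of type $C_2$ such that $\Psi\cap\Phi_H$ is the set of long roots of $\Psi$.
\item[{\rm (b)}] We have $p=3$, the group $G$ is of type $G_2$, and $\Phi_H$ is the set of long roots.
\end{enumerate}
\end{lem}

\begin{proof}
The relation between the coroots reads
\begin{equation}
\gamma=\frac{|\gamma|^2}{|\alpha|^2}\,\alpha+\frac{|\gamma|^2}{|\beta|^2}\,\beta.
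\end{equation}
Since $\gamma(s)\neq1$, the two coefficients are not both integers. So $\gamma$ is short, and we may suppose that $\alpha$ is long. Set $q=|\alpha|^2/|\gamma|^2\in\{2,3\}$. If $\beta$ were short, then $\alpha=q(\gamma-\beta)$ would be divisible in the root lattice, which is impossible. Hence $\beta$ is long and $q\gamma=\alpha+\beta$. This gives $\gamma(s)^q=1$, and so $p=q$.

The subsystem $\Psi=\Phi\cap(\Q\alpha+\Q\beta)$ is of type $C_2$ if $q=2$ and of type $G_2$ if $q=3$. In both cases its long roots lie in $\Z\alpha+\Z\beta$, and its short roots are congruent to $\pm\gamma$ modulo this lattice. Thus $\Psi\cap\Phi_H$ consists of the long roots of $\Psi$. Being the intersection of $\Phi$ with a subspace, $\Psi$ is conjugate to a subsystem spanned by simple roots. In particular $\Psi=\Phi$ if $q=3$.
\end{proof}

\begin{thm}\label{thm:4-4}
In case {\rm (a)} of Lemma \ref{lem:4-3}, there is a dominant $\lambda$ such that $\IC_{\lambda}$ is not split.
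\end{thm}

\begin{proof}
Let $\theta$ be the highest root of $\Psi$ and $\mathfrak l\simeq\mathfrak{sp}_4$ the simple subalgebra with root system $\Psi$. Choose a cocharacter $\mu$ which is orthogonal to $\Psi$ and has large positive pairing with all the other simple roots. Then $\mu$ and $\lambda=\mu+\theta^{\vee}$ are dominant.

We use the description of $X_{\lambda}$ near $t^{\mu}$ due to Malkin--Ostrik--Vybornov \cite{M-O-V}. Let $G_1$ be the kernel of the evaluation $G(\C[t^{-1}])\to G$ at $t=\infty$, and let $W=X_{\lambda}\cap G_1t^{\mu}$ be the standard transversal slice. The point $t^{\mu}$ has an open neighborhood in $X_{\lambda}$ which is $T$-equivariantly isomorphic to $A\times W$, where
\begin{equation}\label{eq:tangent}
A=\bigoplus_{\alpha\in\Phi}\ \bigoplus_{0\leq k<\langle\alpha,\mu\rangle}\mathfrak g_{\alpha}t^k .
\end{equation}
Moreover, for our choice of $\lambda$ and $\mu$, the map $x\mapsto\exp(t^{-1}x)t^{\mu}$ identifies the closure of the minimal nilpotent orbit of $\mathfrak l$ with $W$. This map is $T$-equivariant because $t^{\mu}$ is fixed by $T$.

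This orbit closure is the image of the squaring map $\C^4\to{\rm Sym}^2\C^4\simeq\mathfrak{sp}_4$, so $W\simeq\C^4/\mu_2$. The element $s$ acts by $1$ on the long root spaces of $\mathfrak l$ and by $-1$ on the short ones. It is therefore induced by the involution of $\C^4$ which is $1$ on a symplectic plane and $-1$ on its orthogonal complement. Thus $W$ is the $\varpi$-variety of Section \ref{sec:3}, and Corollary \ref{cor:3-2} applies.
\end{proof}

\begin{exm}
For $G=Sp_4$ and $H=SL_2\times SL_2$ we may take $\mu=0$. So the conjecture already fails for the smallest nontrivial Schubert variety $X_{\theta^{\vee}}\subset\Gr_G$. The sheaf $\IC_{\theta^{\vee}}$ corresponds to the four-dimensional simple module of $SO_5$ in characteristic $2$.
\end{exm}

\begin{cor}
Let $G$ be of type $A$, $B$ or $C$. Then all objects of $\cP(G)$ are split if and only if $H$ is a Levi subgroup.
\end{cor}

\begin{proof}
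By the eigenspace decomposition of the natural representation, $H$ is a Levi subgroup except in two cases, both with $p=2$. In the first, $H$ is of type $C_a\times C_b\subset C_{a+b}$ with $a,b\geq1$. In standard coordinates, $\Phi_H$ then contains $2e_1$ and $2e_{a+1}$ but not $e_1+e_{a+1}$. In the second, $H$ is of type $D_a\times B_b\subset B_{a+b}$ with $a\geq2$. Then $\Phi_H$ contains $e_1\pm e_2$ but not $e_1$. In both cases $s$ is exotic, so the result follows from Proposition \ref{prp:4-1} and Theorem \ref{thm:4-4}.
\end{proof}

\section{Explicit computation in type $G_2$}\label{sec:5}

In this section we settle case (b) of Lemma \ref{lem:4-3} by a global argument. We shall find a cohomology class $y$ which must annihilate the cohomology of a certain sheaf $\IC_{\lambda}$ if this sheaf is split, but whose square has nonzero integral over $X_{\lambda}$.

Here $p=3$, $H=SL_3$ and $\varpi$ is the center of $H$. Let $x_1,x_2,x_3$ be the weights of the standard representation of $H$, so that $x_1+x_2+x_3=0$. The short roots of $G$ are the $\pm x_i$ and the long roots are the $x_i-x_j$. We write a cocharacter $\mu$ as the triple $(\langle x_i,\mu\rangle)_i$. The coroots of the short roots form the set
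\begin{equation}
\Omega=\{\pm(2,-1,-1),\ \pm(-1,2,-1),\ \pm(-1,-1,2)\}.
\end{equation}
Let $\lambda$ be the dominant element of $\Omega$, and set
\begin{equation}
X=X_{\lambda},\qquad Y=X^{\varpi}=X\cap\Gr_H,\qquad P=\IC_{\lambda}.
\end{equation}
The projective variety $X$ has dimension $\langle2\rho,\lambda\rangle=10$.

The elements of $\Omega$ are the long roots of $G^{\vee}$. In characteristic $3$, the simple module of highest weight $\lambda$ is the pull-back of the seven-dimensional module by the special isogeny of $G_2$ (see \cite[Section 11]{Steinberg}). Its weights are the elements of $\Omega\cup\{0\}$. Hence
\begin{equation}\label{eq:vanish}
H^*_c(S_{\mu};P)=0\qquad\text{for }\mu\notin\Omega\cup\{0\}.
\end{equation}

Let $\omega_X$ be the dualizing complex. There are canonical $T$-equivariant morphisms
\begin{equation}\label{eq:fund}
K_X[10]\longrightarrow P\longrightarrow\omega_X[-10].
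\end{equation}
Their composite is the fundamental class $[X]$, as one checks on the open orbit. We denote the first morphism by $1_P\in H^{-10}_T(X;P)$.

Let us now define $y$. Recall that $\Gr_G$ parametrizes $G$-bundles on $\PP^1$ with a trivialization away from $0$. The universal bundle and the seven-dimensional representation of $G$ give a $T$-equivariant vector bundle $E$ on $\PP^1\times X$, where $T$ acts trivially on $\PP^1$. Let $\sigma\in H^2(\PP^1;K)$ be the class of a point. We define $y\in H^{10}_T(X;K)$ by the K\"unneth decomposition
\begin{equation}
c_6^T(E)=1\otimes c_6^T(E|_{\{\infty\}\times X})+\sigma\otimes y.
\end{equation}
Classes of this kind, and their action on the cohomology of Satake sheaves, were studied by Ginzburg \cite{Ginzburg} and Yun--Zhu \cite{Y-Z}.

On $\PP^1\times\{t^{\mu}\}$ the bundle $E$ is a sum of line bundles, one for each weight $w\in\{0,\pm x_1,\pm x_2,\pm x_3\}$. Their equivariant Chern classes are $w+\epsilon\langle w,\mu\rangle\sigma$, where the sign $\epsilon$ is fixed by conventions. Setting $f=x_1x_2x_3$, we find that the restriction of $y$ to $t^{\mu}$ is
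\begin{equation}\label{eq:ymu}
y(\mu)=-2\epsilon f\,\partial_{\mu}f,
\end{equation}
where $\partial_{\mu}$ is the derivative in the direction $\mu$. In particular $y(0)=0$.

\begin{prp}\label{prp:5-1}
We have $\int_Xy^2=2$ in $K$.
\end{prp}

\begin{proof}
Every root is nonzero in the ring $H^*_T({\rm pt};K)=K[x_1,x_2,x_3]/(x_1+x_2+x_3)$. Let $R$ be the ring obtained by inverting the roots. The variety $X$ is a union of Iwahori orbits, each of which is a representation of $T$ whose weights are roots. So the stabilizer of any non-fixed point lies in the kernel of a root. By the localization theorem (see \cite{F-W} for modular coefficients), for any $T$-stable subvariety $Z\subset X$ and any equivariant constructible complex $F$ on $Z$, the maps
\begin{equation}
\bigoplus_{z\in Z^T}H^*_T(i_z^!F)\longrightarrow H^*_{c,T}(Z;F)\longrightarrow\bigoplus_{z\in Z^T}H^*_T(i_z^*F)
\end{equation}
become bijective over $R$. Here $i_z$ is the inclusion of the point $z$.

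Let $z=t^{\mu}\in X$ with $\mu\notin\Omega\cup\{0\}$. Taking $Z=S_{\mu}\cap X$ and using \eqref{eq:vanish}, we see that $H^*_T(i_z^*P)$ vanishes over $R$. Taking $Z=X$, we deduce the same for $H^*_T(i_z^!P)$. Thus, over $R$, the class $1_P$ is a sum of classes supported at the points $t^{\mu}$ with $\mu\in\Omega\cup\{0\}$. By \eqref{eq:fund} we can write
\begin{equation}
[X]=\sum_{\mu\in\Omega\cup\{0\}}m_{\mu}\,[t^{\mu}]\qquad(m_{\mu}\in R).
\end{equation}
(For a related use of equivariant multiplicities modulo $p$, see Juteau--Williamson \cite{J-W}.) If $\mu\in\Omega$, then $t^{\mu}$ lies in the open orbit. Hence $m_{\mu}=1/e_{\mu}$, where $e_{\mu}$ is the product of the ten tangent weights. Since $y(0)=0$, we obtain
\begin{equation}\label{eq:sum}
\int_Xy^2=\sum_{\mu\in\Omega}\frac{y(\mu)^2}{e_{\mu}}.
\end{equation}

Take $\mu=(2,-1,-1)$ and set $D=(x_1-x_2)(x_1-x_3)=2x_1^2+x_2x_3$. As in \eqref{eq:tangent}, a root $\alpha$ with $\langle\alpha,\mu\rangle>0$ is a tangent weight of multiplicity $\langle\alpha,\mu\rangle$. Therefore
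\begin{equation}
e_{\mu}=x_1^2\,(-x_2)(-x_3)(x_1-x_2)^3(x_1-x_3)^3=x_1^2x_2x_3D^3.
\end{equation}
In characteristic $3$ we also have
\begin{equation}
\partial_{\mu}f=2x_2x_3-x_1x_3-x_1x_2=x_1^2+2x_2x_3=-D.
\end{equation}
So \eqref{eq:ymu} gives $y(\mu)^2=f^2D^2$, and the term of $\mu$ in \eqref{eq:sum} is $x_2x_3/D$. The term of $-\mu$ is the same. By symmetry,
\begin{equation}
\int_Xy^2=2\sum_{i=1}^3\ \prod_{j\neq i}\frac{0-x_j}{x_i-x_j}=2,
\end{equation}
where the last equality is Lagrange interpolation for the constant polynomial $1$.
\end{proof}

\begin{thm}\label{thm:5-2}
The perverse sheaf $P=\IC_{\lambda}$ is not split.
\end{thm}

\begin{proof}
Suppose that $\Psm(P)\simeq F\otimes\cT$, where $F=\bigoplus_iP_i[a_i]$ and the $P_i$ are perverse on $Y$. By Lemma \ref{lem:2-2} (ii), each $P_i$ is constructible with respect to the $H(\C[[t]])$-orbits. So $P_i$ belongs to $\cP(H)$.

Let $\mu\notin\Omega\cup\{0\}$. By \eqref{eq:vanish} and \eqref{eq:loc}, the group $H^n_{c,\varpi}(S^H_{\mu};P)$ vanishes for large $n$. Lemma \ref{lem:2-2} (i) then gives $H^*_c(S^H_{\mu};P_i)=0$ for all $i$. On the other hand, $2\rho_H$ is twice a long root, so that $\langle2\rho_H,\mu\rangle\in\{0,\pm6\}$ for $\mu\in\Omega\cup\{0\}$. Applying \eqref{eq:mv1} and \eqref{eq:mv2} to $H$, we obtain
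\begin{equation}
H^k(Y;P_i)=0\qquad\text{for }k\notin\{-6,0,6\}.
\end{equation}
Hence $H^2(Y;K)$ and $H^4(Y;K)$ act by zero on each $H^*(Y;P_i)$, and therefore on $H^*(Y;F)$.

From here on we regard $y$ and $1_P$ as $\varpi$-equivariant classes. Let us compute $y|_Y$. Let $E_3$ be the universal bundle of rank three on $\PP^1\times Y$, with the trivial action of $\varpi$. Let $\chi$ be the character by which $\varpi$ acts on the standard representation of $H$, and take $u=c_1(\chi)$. Since $\varpi$ is central in $H$, we have
\begin{equation}
E|_{\PP^1\times Y}\simeq(E_3\otimes\chi)\oplus(E_3\otimes\chi)^*\oplus\cO.
\end{equation}
The bundle $E_3$ has trivial determinant and is trivial on $\{\infty\}\times Y$. So $c_1(E_3)=0$, $c_2(E_3)=\sigma b_2$ and $c_3(E_3)=\sigma b_4$ for some $b_k\in H^k(Y;K)$. It follows that
\begin{equation}
c_6^{\varpi}(E)|_{\PP^1\times Y}=-c_3^{\varpi}(E_3\otimes\chi)^2=-\big(u^3+\sigma(ub_2+b_4)\big)^2,
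\end{equation}
and since $\sigma^2=0$ we get
\begin{equation}
y|_Y=-2u^3(ub_2+b_4).
\end{equation}

The classes $b_2$ and $b_4$ annihilate $H^*(Y;F)$. By Lemma \ref{lem:2-2} (i), the class $y$ therefore annihilates $H^n_{\varpi}(Y;P)$ for large $n$. Since $X$ is compact, \eqref{eq:loc} shows that it also annihilates $H^n_{\varpi}(X;P)$ for large $n$. In particular $u^ky^2\cdot1_P=0$ for large $k$. Applying the second morphism of \eqref{eq:fund} and integrating, we find
\begin{equation}
u^k\int_Xy^2=0\qquad\text{in }H^{2k}(\varpi;K).
\end{equation}
As $u$ is not nilpotent, this contradicts Proposition \ref{prp:5-1}.
\end{proof}

Lemma \ref{lem:4-3} and Theorems \ref{thm:4-4} and \ref{thm:5-2} together prove Theorem \ref{thm:1-3} (i).

\section{A corrected form of the conjecture}\label{sec:6}

In \eqref{eq:split} the group $\varpi$ acts trivially on the perverse sheaves $P_i$. We now show that this is the only requirement which has to be dropped. The proof combines the syzygy argument of Rickard \cite{Rickard} with Beilinson's theorem \cite{Beilinson} that $\Db_c(Y)$ is the bounded derived category of the abelian category of perverse sheaves on $Y$.

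\begin{thm}\label{thm:6-1}
For any variety $Y$, every object of $\Perf(Y;\cT)$ is isomorphic to the image of a perverse sheaf on $Y$ with an action of $\varpi$. In particular, this holds for $\Psm(P)$ for every $P\in\Db_{\varpi}(X)$.
\end{thm}

\begin{proof}
Let $F\in\Db_{\varpi}(Y)$ have perverse cohomology in degrees $[a,b]$. By Beilinson's theorem, the underlying object of $\Db_c(Y)$ is represented by a complex $Q^a\to\cdots\to Q^b$ of perverse sheaves. Its last term gives a morphism $Q^b[-b]\to F$ in $\Db_c(Y)$ which is surjective on perverse cohomology in degree $b$. By adjunction we obtain a morphism
\begin{equation}
K[\varpi]\otimes Q^b[-b]\longrightarrow F
\end{equation}
in $\Db_{\varpi}(Y)$ with the same property.

The source of this morphism is perfect, so its cone is isomorphic to $F$ in $\Perf(Y;\cT)$. The perverse cohomology of the cone lies in degrees $[\min(a,b-1),\,b-1]$. Repeating this step, we reach an object concentrated in a single even perverse degree. It remains to use the isomorphism $[2]\simeq{\rm id}$, which comes from the exact sequence $0\to K\to K[\varpi]\to K[\varpi]\to K\to0$.
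\end{proof}

\begin{rem}\label{rem:6-2}
By Theorem \ref{thm:6-1}, one can also violate the literal statement of Conjecture \ref{cnj:1-1} by letting $\varpi$ act trivially on $X$ and nontrivially on $P$. For $p\geq5$ it suffices to take a Jordan block of size two over a point, since the shifts of $K$ in $\Perf({\rm pt};\cT)$ are the blocks of size $1$ and $p-1$. Such examples say nothing about intersection complexes or Satake sheaves. The sheaves in Theorems \ref{thm:1-2} and \ref{thm:1-3} (i) are simple, and their unique $\varpi$-structures come from torus actions. So the conjecture cannot be repaired by restricting the equivariant structure of $P$.
\end{rem}

\end{document}
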